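\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Acal}{\mathcal A}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fl}[1]{\lfloor#1\rfloor}
\newcommand{\ce}[1]{\lceil#1\rceil}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
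\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Hilbert's tenth problem along Beatty sequences]
{On Hilbert's tenth problem with one unknown along Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's tenth problem, Beatty sequences, generalized polynomials, Pisot numbers, undecidability.}

\begin{abstract}
Adamczewski and Konieczny showed that equations in one unknown become undecidable when nested floor functions with algebraic coefficients are allowed. We prove that no nesting is needed, and that the floors may be applied to linear functions only. For instance, no algorithm decides whether a polynomial with integer coefficients vanishes at $(n,\fl{2^{1/54}n},\ldots,\fl{2^{53/54}n})$ for some positive integer $n$. The main step uses a family of Pisot numbers to reduce an arbitrary equation in $k$ rational unknowns to an equation in $n$ and $2k-1$ fixed Beatty sequences. We then apply the recent negative solution of Hilbert's tenth problem over $\Q$. We also determine the exact depth of nesting at which undecidability begins for generalized polynomials: it is one for the existence of a zero, and two for the identity problem of Graham and O'Bryant.
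\end{abstract}
\maketitle

\section{Introduction}

In his tenth problem, Hilbert requested a procedure that recognizes the polynomial equations solvable in integers. Matiyasevich \cite{M70}, completing work of Davis, Putnam and Robinson \cite{DPR}, showed that there is none. Equations in a single unknown are of course decidable. This changes once the floor function $\fl{\cdot}$ is admitted.

Write $\N=\{0,1,2,\ldots\}$, $\Z^+=\{1,2,3,\ldots\}$ and $\{x\}=x-\fl{x}$. A \emph{generalized polynomial of depth} $0$ is a polynomial in $n$ with real algebraic coefficients. A generalized polynomial of depth at most $r+1$ is a polynomial, with real algebraic coefficients, in $n$ and finitely many expressions $\fl{g(n)}$, where each $g$ has depth at most $r$. For a generalized polynomial $g$, given by such a formula, there are two basic decision problems:
\begin{itemize}
\item the \emph{zero problem}: is $g(n)=0$ for some $n\in\Z^+$?
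\item the \emph{identity problem}: is $g(n)=0$ for all $n\in\Z^+$?
\end{itemize}

Graham and O'Bryant \cite[Section~3]{GO} asked for an algorithm for the identity problem in their study of polynomials in Beatty sequences $\fl{\theta n}$. Leibman's canonical form \cite{L12} allows one to test whether $g$ vanishes outside a set of density zero (see \cite[Section~9]{AK}). Nevertheless, Adamczewski and Konieczny \cite[Theorems~B and~9.3]{AK} proved that both problems are undecidable. Their proof maps $\N$ onto $\Z^m$ by means of expressions such as $\fl{n\{\sqrt2\,n\}^2}$. It therefore needs nested floors for the zero problem, and one more layer of floors for the identity problem.

To our knowledge, the zero problem without nesting has remained open. Its simplest instances are the equations
\begin{equation}\label{eq:beatty}
 P(n,\fl{\theta_1n},\ldots,\fl{\theta_mn})=0,
\end{equation}
where $P$ has integer coefficients. The arguments of $P$ stay within a bounded distance of one fixed line, so there seems to be little room for independent unknowns. Indeed, if the slopes are fixed computable real numbers that are algebraically independent, then \eqref{eq:beatty} is decidable: the leading form of a nonzero $P$ does not vanish at $(1,\theta_1,\ldots,\theta_m)$, and this bounds $n$. We show that algebraic slopes behave quite differently.

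The following data are fixed for the whole paper. Let $K\subseteq\R$ be a number field of degree $d=2k$ that has a subfield $F$ of degree $k$. Let $\theta_0=1,\theta_1,\ldots,\theta_{d-1}$ be a basis of $K$ over $\Q$, and put
\[
 \bb(n)=(n,\fl{\theta_1n},\ldots,\fl{\theta_{d-1}n})\in\Z^d.
\]
Our main theorem says that the single unknown $n$ can do the work of $k$ rational unknowns.

\begin{theorem}\label{Th1.1}
From any $Q\in\Z[a,z_1,\ldots,z_k]$ one can compute a polynomial $P\in\Z[a,x_0,\ldots,x_{d-1}]$ such that, for each $a\in\Z$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q(a,\bz)=0$ for some $\bz\in\Q^k$.
\item $P(a,\bb(n))=0$ for some $n\in\Z^+$.
\item $P(a,\bb(n))=0$ for infinitely many $n\in\Z^+$.
\end{enumerate}
\end{theorem}

Hilbert's tenth problem over $\Q$ was recently solved in the negative by OpenAI \cite{OAI}. We shall use two later strengthenings, both available as preprints. As usual, r.e.\ means recursively enumerable.
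\begin{enumerate}[label=\textup{(\Alph*)}]
\item (Sun \cite{Sun}) No algorithm decides whether a polynomial in $\Z[z_1,\ldots,z_{27}]$ has a zero in $\Q^{27}$.
\item (Bhargava and Burungale \cite[Theorem~A and Corollary~1.2]{BB}) The set $\Z$ is Diophantine over $\Q$. Consequently, every r.e.\ subset of $\Q^r$ is the projection of the set of rational zeros of a polynomial with integer coefficients.
\end{enumerate}
The proof of Theorem \ref{Th1.1} does not depend on these results. Combined with (A), the theorem gives explicit undecidable families.

\begin{corollary}\label{Cor1.1}
If $k\gs27$, then no algorithm decides, for $P\in\Z[x_0,\ldots,x_{d-1}]$, whether $P(\bb(n))=0$ for some $n\in\Z^+$. In particular, solvability in $n\in\Z^+$ is undecidable for the equations
\[
 P\big(n,\fl{2^{1/54}n},\fl{2^{2/54}n},\ldots,\fl{2^{53/54}n}\big)=0,
\]
and also for polynomial equations in the $64$ numbers $\fl{n\sqrt j}$, where $j$ runs over the positive divisors of $30030$.
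\end{corollary}

With (B) we obtain representations of all r.e.\ sets.

\begin{corollary}\label{Cor1.2}
There is an absolute constant $k_0$ such that the following holds whenever $k\gs k_0$ and $\Acal\subseteq\N$ is r.e.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $P_{\Acal}\in\Z[a,x_0,\ldots,x_{d-1}]$ and all $a\in\N$,
\[
 a\in\Acal\iff\exists n\in\Z^+\,[P_{\Acal}(a,\bb(n))=0].
\]
\item For some $R_{\Acal}\in\Q(x_0,\ldots,x_{d-1})$, defined at every $\bb(n)$ with $n\in\Z^+$, the nonnegative terms of the sequence $(R_{\Acal}(\bb(n)))_{n\gs1}$ are exactly the elements of $\Acal$.
\end{enumerate}
\end{corollary}

For example, the primes are the nonnegative values of a rational function of finitely many of the sequences $\fl{n\sqrt j}$.

We can now answer both decision problems at every depth.

\begin{theorem}\label{Th1.2}
Let $r\in\N$, and consider generalized polynomials of depth at most $r$.
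\begin{enumerate}[label=\textup{(\roman*)}]
\item The zero problem is decidable if and only if $r=0$.
\item The identity problem is decidable if and only if $r\ls1$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{Th1.1} rests on a property of Pisot numbers, that is, real algebraic integers greater than $1$ whose other conjugates lie in the open unit disc. Denote the nontrivial automorphism of $K$ over $F$ by $x\mapsto x'$.

\begin{theorem}\label{Th1.3}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\gamma\in F$ with $\gamma>1$, there are infinitely many Pisot numbers $\beta\in K$ of degree $d$ such that $1/\beta+1/\beta'=-\gamma$.
\item If $k\gs27$, then no algorithm decides whether a polynomial in $\Z[x_0,\ldots,x_{d-1}]$ has a zero $\bx\in\Q^d$ for which $\sum_ix_i\theta_i$ is a Pisot number of degree $d$.
\end{enumerate}
\end{theorem}

Part (i) puts no restriction on the denominator of $\gamma$ or on its other conjugates. This freedom is the source of the $k$ rational unknowns. Part (ii) may be contrasted with Mignotte's theorem \cite{Mi} that the conjugates of a Pisot number satisfy no nontrivial multiplicative relation.

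Section \ref{sec:prelim} contains three auxiliary lemmas. In Section \ref{sec:pisot} we construct the Pisot numbers, and in Section \ref{sec:map} we recover them from the vectors $\bb(n)$. Theorems \ref{Th1.1} and \ref{Th1.3} and the two corollaries are proved in Section \ref{sec:main}, and Theorem \ref{Th1.2} in Section \ref{sec:depth}.

\section{Some auxiliary lemmas}\label{sec:prelim}

Let $\OK$ be the ring of integers of $K$, and let $\Tr$ be the trace from $K$ to $\Q$. Let $E$ be the set of the $d$ embeddings of $K$ into $\C$. Exactly two of them restrict to the inclusion on $F$, namely the inclusion $\id$ and the map $\sigma\colon x\mapsto x'$. Both are real. Put
\[
 E_0=E\setminus\{\id,\sigma\}.
\]
If $\tau\in E_0$, then $\tau\sigma\in E_0$, because $\tau\sigma$ and $\tau$ agree on $F$.

\begin{lemma}\label{lem:unit}
Let $M\in\Z^+$ and $\ve,T>0$. There is a unit $u\in\OK$ such that
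\[
 uu'=1,\quad u>T,\quad u\equiv1\pmod{M\OK},
\]
and $|\tau(u)-1|<\ve$ for all $\tau\in E_0$.
\end{lemma}

\begin{proof}
By Dirichlet's unit theorem \cite[Chapter~I, \S7]{N}, the vectors $(\log|\tau(\eta)|)_{\tau\in E}$ with $\eta\in\OK^\times$ form a lattice of full rank in
\[
 H=\Big\{(h_\tau)\in\R^E:\ \sum_{\tau\in E}h_\tau=0,\ \ h_{\bar\tau}=h_\tau\text{ for all }\tau\in E\Big\}.
\]
So there is a constant $C$ such that every point of $H$ is within distance $C$ of this lattice in the maximum norm. Since $\id$ and $\sigma$ are real, $H$ contains the point with $h_{\id}=m$, $h_\sigma=-m$ and all other coordinates zero. Thus for each $m\in\Z^+$ there is a unit $\eta_m$ with
\[
 \log|\eta_m|\gs m-C,\qquad \log|\eta_m'|\ls-m+C,\qquad
 \big|\log|\tau(\eta_m)|\big|\ls C\quad(\tau\in E_0).
\]
The unit $v_m=\eta_m/\eta_m'$ then satisfies
\begin{equation}\label{eq:vm}
 v_mv_m'=1,\qquad |v_m|\gs e^{2m-2C},\qquad
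 e^{-2C}\ls|\tau(v_m)|\ls e^{2C}\quad(\tau\in E_0).
\end{equation}

The ring $\OK/M\OK$ is finite, and the annulus in \eqref{eq:vm} is compact. Hence there is an infinite set $S\subseteq\Z^+$ along which $v_m$ has constant sign and constant residue modulo $M\OK$, and each $\tau(v_m)$ with $\tau\in E_0$ tends to a nonzero limit. Choose $l\in S$ so large that
\[
 |\tau(v_m/v_l)-1|<\ve\quad\text{for all }\tau\in E_0\text{ and all }m\in S\text{ with }m\gs l.
\]
For these $m$ the unit $u=v_m/v_l$ is positive, is congruent to $1$ modulo $M\OK$, and satisfies $uu'=1$. By \eqref{eq:vm}, it exceeds $T$ once $m$ is large enough.
\end{proof}

\begin{remark}
If $K=\Q(s)$ and $F=\Q(s+s^{-1})$ for a Salem number $s$, then $u$ can be taken to be a power of $s$. The construction of Pisot numbers from suitably chosen powers of a Salem number is known; see Dubickas \cite{D23}.
\end{remark}

The next lemma expresses the entries of $\bb(n)$ as traces. We write $\ce{x}=-\fl{-x}$.

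\begin{lemma}\label{lem:trace}
There is $\delta\in(0,1)$, depending only on the basis $\theta_0,\ldots,\theta_{d-1}$, with the following property. Suppose that $\beta\in K$, that $\Tr(\theta_i\beta)\in\Z$ for $0\ls i<d$, and that $|\tau(\beta)|<\delta$ for all $\tau\ne\id$. Then the integer $n=\Tr(\beta)-1$ satisfies
\begin{equation}\label{eq:trace}
 \fl{\theta_in}+\ce{\theta_i}=\Tr(\theta_i\beta)\qquad(0\ls i<d).
\end{equation}
\end{lemma}

\begin{proof}
For $i=0$ the assertion is the definition of $n$. For $1\ls i<d$ the number $\theta_i$ is irrational, so $\rho_i=\ce{\theta_i}-\theta_i$ lies in $(0,1)$. Choose $\delta\in(0,1)$ with
\[
 \delta\sum_{\tau\ne\id}|\theta_i-\tau(\theta_i)|<\min\{\rho_i,1-\rho_i\}\qquad(1\ls i<d).
\]
Since $\theta_in=\theta_i\Tr(\beta)-\theta_i$, we have
\[
 \theta_in-\big(\Tr(\theta_i\beta)-\ce{\theta_i}\big)
 =\rho_i+\sum_{\tau\ne\id}\big(\theta_i-\tau(\theta_i)\big)\tau(\beta).
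\]
The left-hand side is real, and by the choice of $\delta$ it lies in $(0,1)$. As $\Tr(\theta_i\beta)-\ce{\theta_i}$ is an integer, it equals $\fl{\theta_in}$.
\end{proof}

\begin{remark}
The relation between traces and integer parts is classical for Pisot numbers. Byszewski and Konieczny \cite{BK} exploit it in the setting of generalized polynomials.
\end{remark}

Fix a basis $e_1,\ldots,e_k$ of $F$ over $\Q$ with $e_k=1$. For $\bz\in\Q^k$ put
\[
 \langle\bz\rangle=z_1e_1+\cdots+z_ke_k\in F.
\]

\begin{lemma}\label{lem:rational}
Let $c\in\Z$, and let $\lambda\colon\Q^d\to K$ be an affine map over $\Q$. There are $G_0,\ldots,G_k\in\Z[x_0,\ldots,x_{d-1}]$ such that, whenever $\bx\in\Q^d$ and $\lambda(\bx)\ne0$, we have $G_0(\bx)\ne0$ and
\begin{equation}\label{eq:rational}
 -\frac1{\lambda(\bx)}-\frac1{\lambda(\bx)'}=c+\sum_{j=1}^k\frac{G_j(\bx)}{G_0(\bx)}\,e_j.
\end{equation}
\end{lemma}

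\begin{proof}
In a fixed basis of $K$, multiplication by $\lambda(\bx)$ has a matrix whose entries are polynomials in $\bx$ over $\Q$. Its determinant $\Delta(\bx)$ is nonzero when $\lambda(\bx)\ne0$. By Cramer's rule, the coordinates of $\Delta(\bx)/\lambda(\bx)$ are then given by fixed polynomials in $\bx$ over $\Q$. The map $y\mapsto-y-y'$ from $K$ to $F$ is $\Q$-linear. Therefore the coordinates of
\[
 \Delta(\bx)\Big(-\frac1{\lambda(\bx)}-\frac1{\lambda(\bx)'}-c\Big)
\]
in the basis $e_1,\ldots,e_k$ are also polynomials in $\bx$ over $\Q$. Multiplying $\Delta$ and these $k$ polynomials by a common denominator of their coefficients gives $G_0,G_1,\ldots,G_k$.
\end{proof}

\section{A family of Pisot numbers}\label{sec:pisot}

For nonzero $\beta\in K$ and $\gamma\in F$, the equation $1/\beta+1/\beta'=-\gamma$ is equivalent to
\[
 (1+\gamma\beta)(1+\gamma\beta)'=1.
\]
This is a Pell equation over $F$. We solve it with a unit that is close to $1$ at the embeddings in $E_0$ and is congruent to $1$ to a large modulus. These two conditions compensate for the conjugates and the denominator of $1/\gamma$, respectively.

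\begin{proposition}\label{prop:pisot}
Let $\gamma\in F$ be positive, and let $M\in\Z^+$ and $\ve,T>0$. There is $\beta\in M\OK$ such that
\begin{equation}\label{eq:sizes}
 \beta>T,\qquad -\frac1\gamma<\beta'<0,\qquad|\tau(\beta)|<\ve\quad(\tau\in E_0),
\end{equation}
and
\begin{equation}\label{eq:reciprocal}
 \frac1\beta+\frac1{\beta'}=-\gamma.
\end{equation}
\end{proposition}

\begin{proof}
Choose $m\in\Z^+$ with $m/\gamma\in\OK$, and put $\mu=\min_{\tau\in E}|\tau(\gamma)|>0$. By Lemma \ref{lem:unit} there is a unit $u$ with
\[
 uu'=1,\quad u>1+\gamma T,\quad u\equiv1\pmod{mM\OK},
\]
and $|\tau(u)-1|<\mu\ve$ for all $\tau\in E_0$. Define
\[
 \beta=\frac{u-1}{\gamma}=\frac{u-1}{m}\cdot\frac m\gamma\in M\OK.
\]
Then $\beta>T$, and $|\tau(\beta)|<\ve$ for all $\tau\in E_0$. Since $\gamma'=\gamma$ and $u'=1/u\in(0,1)$, we have
\[
 \beta'=\frac{u^{-1}-1}{\gamma}\in\Big(-\frac1\gamma,\,0\Big).
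\]
This proves \eqref{eq:sizes}. Finally,
\[
 \frac1\beta+\frac1{\beta'}=\frac{\gamma}{u-1}-\frac{\gamma u}{u-1}=-\gamma.\qedhere
\]
\end{proof}

\section{A rational map along Beatty sequences}\label{sec:map}

We now show that one fixed rational map sends the vectors $\bb(n)$ onto a set containing a half-space of $\Q^k$.

\begin{proposition}\label{prop:map}
There are $G_0,\ldots,G_k\in\Z[x_0,\ldots,x_{d-1}]$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_0(\bb(n))\ne0$ for every $n\in\Z^+$.
\item If $\bz\in\Q^k$ and $\langle\bz\rangle\gs0$, then for infinitely many $n\in\Z^+$ we have
\begin{equation}\label{eq:hit}
 \frac{G_j(\bb(n))}{G_0(\bb(n))}=z_j\qquad(1\ls j\ls k).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta_0^*,\ldots,\theta_{d-1}^*$ be the basis of $K$ dual to $\theta_0,\ldots,\theta_{d-1}$ under the trace form, so that
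\begin{equation}\label{eq:dual}
 y=\sum_{i=0}^{d-1}\Tr(\theta_iy)\,\theta_i^*\qquad(y\in K).
\end{equation}
Take $\delta$ from Lemma \ref{lem:trace}, fix an integer $c>1/\delta$, and put
\[
 \lambda(\bx)=\sum_{i=0}^{d-1}\big(x_i+\ce{\theta_i}\big)\theta_i^*.
\]
Let $G_0,\ldots,G_k$ be given by Lemma \ref{lem:rational} for this choice of $c$ and $\lambda$.

As $\theta_0=1$, we have $\Tr(\lambda(\bb(n)))=n+1$. Hence $\lambda(\bb(n))\ne0$ for every $n\in\Z^+$, and (i) follows.

Now let $\langle\bz\rangle\gs0$, and put $\gamma=c+\langle\bz\rangle$. Then $\gamma>1/\delta$. Choose $M\in\Z^+$ with $M\theta_i\in\OK$ for all $i$. Given any $T>d$, apply Proposition \ref{prop:pisot} with $\ve=\delta$. The resulting $\beta$ lies in $M\OK$, so every $\Tr(\theta_i\beta)$ is an integer. By \eqref{eq:sizes} we have $|\beta'|<1/\gamma<\delta$, and thus $|\tau(\beta)|<\delta$ for all $\tau\ne\id$. The integer $n=\Tr(\beta)-1$ therefore satisfies $n>T-d>0$, and \eqref{eq:trace} and \eqref{eq:dual} give
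\[
 \lambda(\bb(n))=\sum_{i=0}^{d-1}\Tr(\theta_i\beta)\,\theta_i^*=\beta.
\]
Comparing \eqref{eq:rational} with \eqref{eq:reciprocal}, we get
\[
 c+\sum_{j=1}^k\frac{G_j(\bb(n))}{G_0(\bb(n))}\,e_j=\gamma=c+\sum_{j=1}^kz_je_j.
\]
Since $e_1,\ldots,e_k$ are linearly independent over $\Q$, this is \eqref{eq:hit}. As $T$ is arbitrary, there are infinitely many such $n$.
\end{proof}

\section{Proofs of Theorems \ref{Th1.1} and \ref{Th1.3} and the corollaries}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{Th1.1}]
Take $G_0,\ldots,G_k$ from Proposition \ref{prop:map}; they do not depend on $Q$. Let $D\in\N$ bound the total degree of $Q$ in $z_1,\ldots,z_k$, and define
\begin{equation}\label{eq:P}
 P(a,\bx)=G_0^{2D}\,
 Q\Big(a,\frac{G_1}{G_0},\ldots,\frac{G_k}{G_0}\Big)\,
 Q\Big(a,-\frac{G_1}{G_0},\ldots,-\frac{G_k}{G_0}\Big),
\end{equation}
where $G_j=G_j(\bx)$. This is a polynomial with integer coefficients, and it is computable from $Q$. Clearly (iii) implies (ii).

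\smallskip
\noindent\emph{From \textup{(i)} to \textup{(iii)}.}
Let $Q(a,\bz)=0$ with $\bz\in\Q^k$. At least one of $\langle\bz\rangle$ and $\langle-\bz\rangle$ is nonnegative. By Proposition \ref{prop:map}(ii), the value of $(G_1/G_0,\ldots,G_k/G_0)$ at $\bb(n)$ is $\bz$ or $-\bz$ for infinitely many $n\in\Z^+$. For each such $n$, one of the last two factors in \eqref{eq:P} vanishes at $\bb(n)$.

\smallskip
\noindent\emph{From \textup{(ii)} to \textup{(i)}.}
Let $P(a,\bb(n))=0$ with $n\in\Z^+$. By Proposition \ref{prop:map}(i) we have $G_0(\bb(n))\ne0$. So the numbers $z_j=G_j(\bb(n))/G_0(\bb(n))$ are rational, and \eqref{eq:P} gives $Q(a,\bz)Q(a,-\bz)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.1}]
For $k\gs27$, regard a polynomial in $z_1,\ldots,z_{27}$ as an element of $\Z[a,z_1,\ldots,z_k]$. The first assertion then follows from Theorem \ref{Th1.1} and (A).

For the first example take $K=\Q(2^{1/54})$ and $F=\Q(2^{1/27})$. Their degrees are $54$ and $27$ by Eisenstein's criterion. For the second take $F=\Q(\sqrt2,\sqrt3,\sqrt5,\sqrt7,\sqrt{11})$ and $K=F(\sqrt{13})$. Here $k=32$, and the numbers $\sqrt j$ with $j\mid30030$ form a basis of $K$.
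\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor1.2}]
Fix an r.e.\ set $W\subseteq\N^2$ whose sections $W_i=\{a:(i,a)\in W\}$ run through all r.e.\ subsets of $\N$. By (B) there are $m\in\Z^+$ and an integer polynomial $U$ such that, for all $(i,a)\in\Q^2$,
\begin{equation}\label{eq:universal}
 (i,a)\in W\iff\exists w_1,\ldots,w_m\in\Q\,[U(i,a,w_1,\ldots,w_m)=0].
\end{equation}
Put $k_0=m+2$. Let $k\gs k_0$, and choose $i$ with $\Acal=W_i$. Part (i) follows by applying Theorem \ref{Th1.1} to $U(i,a,z_1,\ldots,z_m)$.

For (ii) we adapt a device of Putnam \cite{P60}. Let $D$ be the total degree of $U$. With the polynomials of Proposition \ref{prop:map}, define
\[
 \Phi=G_0^D\,U\Big(i,\frac{G_1}{G_0},\ldots,\frac{G_{m+1}}{G_0}\Big)\in\Z[\bx]
 \quad\text{and}\quad
 R_{\Acal}=\frac{G_1}{G_0}-\Big(1+\frac{G_1^2}{G_0^2}\Big)\Phi^2.
\]
Let $n\in\Z^+$. Then $R_{\Acal}$ is defined at $\bb(n)$; put $t=G_1(\bb(n))/G_0(\bb(n))$. If the integer $\Phi(\bb(n))$ is nonzero, then $R_{\Acal}(\bb(n))\ls t-1-t^2<0$. If it is zero, then $R_{\Acal}(\bb(n))=t$, and $t\in\Acal$ by \eqref{eq:universal}. So every nonnegative term belongs to $\Acal$.

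Conversely, let $a\in\Acal$, and take witnesses $w_1,\ldots,w_m$ as in \eqref{eq:universal}. Since $k>m+1$ and $e_k=1$, we can extend $(a,w_1,\ldots,w_m)$ to some $\bz\in\Q^k$ with $\langle\bz\rangle\gs0$ by taking $z_k$ large. For any $n$ satisfying \eqref{eq:hit} we have $\Phi(\bb(n))=0$ and $R_{\Acal}(\bb(n))=a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.3}]
(i) Apply Proposition \ref{prop:pisot} with $M=1$, $\ve=1$ and an arbitrary $T>1$. We obtain $\beta\in\OK$ satisfying \eqref{eq:reciprocal}, with $\beta>T$ and $|\tau(\beta)|<1$ for all $\tau\ne\id$. No embedding other than $\id$ fixes $\beta$, so $K=\Q(\beta)$. Thus $\beta$ is a Pisot number of degree $d$, and it can be taken arbitrarily large.

(ii) Let $G_0,\ldots,G_k$ now be given by Lemma \ref{lem:rational} for $c=2$ and $\lambda(\bx)=\sum_ix_i\theta_i$. For $Q\in\Z[z_1,\ldots,z_k]$, define $P$ by \eqref{eq:P}, omitting the parameter $a$. If $P(\bx)=0$ with $\bx\in\Q^d$ and $\lambda(\bx)$ a Pisot number, then $G_0(\bx)\ne0$, and so $Q$ has a rational zero. Conversely, let $Q(\bz)=0$ with $\bz\in\Q^k$. Apply (i) to $\gamma=2+|\langle\bz\rangle|\in F$, and write the resulting Pisot number as $\lambda(\bx)$ with $\bx\in\Q^d$. By \eqref{eq:rational}, the value of $(G_1/G_0,\ldots,G_k/G_0)$ at $\bx$ is $\bz$ or $-\bz$. Hence $P(\bx)=0$. The assertion now follows from (A).
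\end{proof}

\section{Proof of Theorem \ref{Th1.2}}\label{sec:depth}

We first treat the identity problem at depth one. Equidistribution controls almost all $n$, as in \cite{L12}. At this depth the remaining $n$ form a finite set that can be listed. All computations below are exact computations with real algebraic numbers.

\begin{lemma}\label{lem:identity}
The identity problem is decidable for generalized polynomials of depth at most one.
\end{lemma}

\begin{proof}
Using $\fl{x}=x-\{x\}$, write the given expression as
\[
 g(n)=P(n,\{p_1(n)\},\ldots,\{p_s(n)\}),
\]
where $P$ and the $p_i$ are polynomials with real algebraic coefficients. Let $J\gs1$ bound the degrees of the $p_i$. Let $1,\alpha_1,\ldots,\alpha_h$, with $h\gs1$, be a basis of a real number field containing their coefficients. Then
\[
 p_i(t)=q_{i0}(t)+\sum_{l=1}^h\alpha_lq_{il}(t)\quad\text{with }q_{il}\in\Q[t].
\]
After dividing the $\alpha_l$ by a suitable positive integer, we may assume for $l\gs1$ that $q_{il}(t)=\sum_{j=0}^Jc_{ilj}t^j$ with $c_{ilj}\in\Z$. Choose $M\in\Z^+$ with $Mq_{i0}\in\Z[t]$ for all $i$. It suffices to decide, for each $a\in\{1,\ldots,M\}$, whether $g$ vanishes at all positive $n\equiv a\pmod M$.

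Fix $a$. For $\by=(y_{lj})_{1\ls l\ls h,\,1\ls j\ls J}$, put
\[
 L_i(\by)=q_{i0}(a)+\sum_{l=1}^hc_{il0}\alpha_l+\sum_{l=1}^h\sum_{j=1}^Jc_{ilj}y_{lj},
\]
and let $\by(n)=(\{\alpha_ln^j\})_{l,j}$. For $n\equiv a\pmod M$ we have
\begin{equation}\label{eq:mod1}
 p_i(n)-L_i(\by(n))\in\Z.
\end{equation}
If $L_i$ is constant, then $\{p_i(n)\}$ is a known constant on this residue class, and we substitute it into $P$. So we may assume that no $L_i$ is constant.

For $\bm\in\Z^s$ define
\begin{align*}
 Z_{\bm}&=\{\by\in[0,1]^{hJ}:\ m_i<L_i(\by)<m_i+1\text{ for }1\ls i\ls s\},\\
 P_{\bm}(t,\by)&=P\big(t,L_1(\by)-m_1,\ldots,L_s(\by)-m_s\big).
\end{align*}
Only finitely many of the sets $Z_{\bm}$ are nonempty, and they can be listed by solving linear inequalities. Each nonempty $Z_{\bm}$ is relatively open in the cube, so it has nonempty interior. By \eqref{eq:mod1},
\begin{equation}\label{eq:cell}
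 g(n)=P_{\bm}(n,\by(n))\quad\text{if }n\equiv a\pmod M\text{ and }\by(n)\in Z_{\bm}.
\end{equation}
We can decide which of the following two cases occurs.

\smallskip
\noindent\emph{Case} 1. For some $\bm$ with $Z_{\bm}\ne\emptyset$, the polynomial $P_{\bm}$ is nonzero.

Choose a closed box $B\subseteq Z_{\bm}$, with nonempty interior, on which the leading coefficient of $P_{\bm}$ in $t$ has no zero. By compactness, $P_{\bm}(t,\by)\ne0$ for all $\by\in B$ once $t$ is large enough. Every nontrivial integer combination of the polynomials $\alpha_l(a+Mt)^j$, with $1\ls l\ls h$ and $1\ls j\ls J$, is nonconstant and has an irrational leading coefficient. By Weyl's theorem \cite{W}, the sequence $(\by(a+Mt))_{t\in\N}$ is therefore uniformly distributed in the cube. It enters $B$ infinitely often, so \eqref{eq:cell} shows that $g$ does not vanish on the whole residue class.

\smallskip
\noindent\emph{Case} 2. We have $P_{\bm}=0$ whenever $Z_{\bm}\ne\emptyset$.

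By \eqref{eq:mod1} and \eqref{eq:cell}, we have $g(n)=0$ for every $n\equiv a\pmod M$, except possibly when $p_i(n)\in\Z$ for some $i$. The latter condition forces $q_{il}(n)=0$ for all $l\gs1$, by the linear independence of $1,\alpha_1,\ldots,\alpha_h$. Since $L_i$ is not constant, one of these polynomials $q_{il}$ is nonzero. Hence the possible exceptions lie in a computable finite set, and it remains only to evaluate $g$ at the positive elements of this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.2}]
(i) At depth zero, either $g$ is the zero polynomial or its roots admit a computable bound. So the zero problem is decidable. The expressions $P(\bb(n))$ have depth at most one, and for suitable $K$ their zero problem is undecidable. This follows from Corollary \ref{Cor1.1}, or alternatively from Corollary \ref{Cor1.2}(i) applied to a nonrecursive r.e.\ set.

(ii) For $r\ls1$ use Lemma \ref{lem:identity}. For $r\gs2$ we use a standard test for zero (cf.\ \cite[Proposition~2.1]{BK}). If $m\in\Z$, then $1+\fl{\sqrt2\,m}+\fl{-\sqrt2\,m}$ equals $1$ for $m=0$ and equals $0$ otherwise. Thus, for $P\in\Z[x_0,\ldots,x_{d-1}]$, the generalized polynomial
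\[
 1+\big\lfloor\sqrt2\,P(\bb(n))\big\rfloor+\big\lfloor-\sqrt2\,P(\bb(n))\big\rfloor
\]
has depth at most two, and it vanishes on all of $\Z^+$ exactly when $P(\bb(n))=0$ has no solution in $\Z^+$. By the proof of (i), this is undecidable.
\end{proof}

\end{document}
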